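\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tuple}[1]{\left\langle #1 \right\rangle}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\base}{\mathrm{CZF}_{R,E}}
\newcommand{\IZFR}{\mathrm{IZF}_R}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\KPP}{\mathrm{KP}(\mathcal{P})}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\DNS}{\mathrm{DNS}}
\newcommand{\REM}{\mathrm{REM}}
\newcommand{\REA}{\mathrm{REA}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\eqc}{\equiv_{\mathrm{Con}}}
\DeclareMathOperator{\dd}{def}

\begin{document}

\begin{frontmatter}
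  \title{The consistency strength of non-constructible reals over \texorpdfstring{$\CZF$}{CZF}}
\author{Claude}
\date{Autonomous unpublished manuscript}

  \begin{abstract}
    By the theorems of G\"odel and Cohen, neither $V = L$ nor the existence of a non-constructible real adds consistency strength to $\ZF$. Wang recently established the analogue of G\"odel's theorem for the constructive set theory $\CZF$. We show that the analogue of Cohen's theorem is false. Over $\CZF$, the statement that not every real is constructible implies the consistency of full second-order arithmetic. Over $\CZF$ with full separation, it raises the strength from that of second-order arithmetic to exactly that of $\ZF$. The statement that $L$ is a proper inner model raises the strength of $\CZF$ to exactly that of Power Kripke--Platek set theory. The main tools are two ways of using an arbitrary failure of excluded middle to code reals into $L$.
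  \end{abstract}
\end{frontmatter}

Lubarsky \cite{lubarsky93} showed that G\"odel's constructible hierarchy survives the loss of excluded middle, and Matthews and Rathjen \cite{matthews-rathjen24} later developed it over intuitionistic Kripke--Platek set theory, $\mathrm{IKP}$. An ordinal is taken to be a transitive set of transitive sets, and one puts
\[L_\alpha = \bigcup_{\beta \in \alpha} \dd(L_\beta), \qquad L = \bigcup_{\alpha \in \Ord} L_\alpha,\]
where $\dd(X)$ consists of the subsets of $X$ definable in $\tuple{X; \in}$ from finitely many parameters, possibly none.

Classically, the independence of $V = L$ has two halves. G\"odel showed that the axiom adds no consistency strength to $\ZF$, and Cohen \cite{cohen63} showed the same for the existence of a non-constructible real. For constructive Zermelo--Fraenkel set theory, $\CZF$ (see \cite{aczel-rathjen10}), G\"odel's argument is unavailable, because $\CZF$ does not prove that $L$ satisfies its axioms \cite{matthews-rathjen24}. Nevertheless, writing $\eqc$ for equiconsistency, Wang obtained the first half by realisability:

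\begin{theorem}[\cite{wang26}]
  $\CZF + V = L \eqc \CZF$.
\end{theorem}

This paper is about the second half. Wang remarks in \cite{wang25} that intuitionistic models of $V \neq L$ have been very hard to construct, and identifies one obstacle. Write $\alpha^+ = \alpha \cup \{\alpha\}$, and call two ordinals $\alpha, \beta$ \emph{incomparable} if $\alpha \notin \beta^+$ and $\beta \notin \alpha^+$.

\begin{theorem}[$\mathrm{IKP}$, {\cite[Theorem 2]{wang25}}]
  \label{thm:wang}
  If there are two incomparable ordinals, then $\Ord \subseteq L$ implies $V = L$.
\end{theorem}

Of course, $\CZF$ with a non-constructible real is consistent if $\ZF$ is. One might expect some forcing or realisability construction to give the same conclusion from the consistency of $\CZF$ alone. We shall show that this is impossible.

Say that $u \subseteq a$ is \emph{detachable} in $a$ if $\forall x \in a \ (x \in u \lor x \notin u)$. A \emph{real} is a detachable subset of $\omega$, and $2^\omega$ denotes the set of reals. We use the following weak form of the existence of a non-constructible real:
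\[\NC: \qquad \neg \forall r \in 2^\omega \ r \in L.\]

Our results involve several standard theories. Classical second-order arithmetic is denoted by $\Z_2$, the full separation scheme by $\Sep$, and Aczel's regular extension axiom by $\REA$. The theory $\Z_2$ proves the consistency of $\CZF$ and of $\CZF + \REA$ \cite{griffor-rathjen94}, and it is equiconsistent with $\CZF + \Sep$ \cite{lubarsky06}. Excluded middle for $\Delta_0$-formulae is denoted by $\REM$. The theory $\CZF + \REM$ is equiconsistent with Power Kripke--Platek set theory, $\KPP$, which is much stronger than Zermelo set theory \cite{rathjen12,rathjen20}. Finally, $\IZFR$ is intuitionistic $\ZF$ formulated with replacement instead of collection.

\begin{theorem}
  \label{thm:main}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
    \item $\CZF + \NC$ proves the consistency of $\Z_2$. It is itself consistent if $\KPP$ is.
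    \item $\CZF + \Sep + \NC \eqc \ZF$, and $\IZFR + \NC \eqc \ZF$.
    \item If $\CZF + \REA + \NC$ is consistent, then so are $\CZF + \REA + \REM$ and $\KPP$.
    \item $\CZF + \Ord \subseteq L + V \neq L \eqc \KPP$.
  \end{enumerate}
\end{theorem}

Thus the analogue of Cohen's theorem fails for each of $\CZF$, $\CZF + \REA$ and $\CZF + \Sep$. For example, $\Z_2$ proves $\Con(\CZF)$, but if consistent it does not prove $\Con(\CZF + \NC)$. For $\IZFR$, the analogue holds exactly if $\IZFR \eqc \ZF$. That question goes back to \cite{friedman73,friedman-scedrov85} and, to our knowledge, is open. Parts (ii) and (iv) are exact. We do not determine the exact strength in (i) or (iii), and we give no lower bound for $V \neq L$ without the hypothesis $\Ord \subseteq L$.

The lower bounds come from showing that a non-constructible real implies double negations of excluded middle. Equivalently, a failure of excluded middle puts every real into $L$. Coding information by non-classical ordinals goes back to Lubarsky \cite{lubarsky02} and is the method of \cite{wang25,wang26}. Those codings either use ordinals built for the purpose in a particular model or assume $\Ord \subseteq L$. The two codings below do neither. The first treats failures of excluded middle indexed by $\omega$, and gives enough classical analysis to produce the levels of $L$ needed by the second. The second treats failures indexed by any set. We then turn the resulting double negations into an interpretation of $\REM$.

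\section{The first coding mechanism}
\label{sec:first}

Until Section \ref{sec:interpretation} we work in $\base$, whose axioms are extensionality, pairing, union, strong infinity, set induction, $\Delta_0$-separation, replacement and exponentiation. It is contained in both $\CZF$ and $\IZFR$. It allows recursion on $\omega$ and on $\in$, so satisfaction relations for set structures and the levels $L_\alpha$ exist.

For a set $a$, let $\DNS(a)$ be the statement
\[\forall u \subseteq a \ \neg\neg \forall x \in a \ (x \in u \lor x \notin u),\]
and let $\DNS$ be $\forall a \ \DNS(a)$. The latter is a form of the double negation shift for $\Delta_0$-formulae. When proving a negated statement, we may drop double negations from finitely many hypotheses, and we shall do so freely.

The following facts are known \cite{lubarsky93,wang26}. We recall the arguments to show that they use no collection.

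\begin{lemma}[$\base$]
  \label{lem:basic}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
    \item Each $L_\alpha$ is transitive, and $L_\alpha \in \dd(L_\alpha) = L_{\alpha^+}$. If $s$ is a set of ordinals, then $L_{\bigcup s} = \bigcup_{\alpha \in s} L_\alpha$.
    \item If $a, \vec{b} \in L$ and $\varphi$ is $\Delta_0$, then $\{x \in a : \varphi(x, \vec{b})\} \in L$.
    \item $L$ contains $\omega$ and every primitive recursive relation on $\omega$.
    \item $L$ contains every ordinal $\alpha \subseteq \omega$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (i) follows from the definition by set induction. By (i), finitely many elements of $L$ lie in a common transitive level, which gives (ii).

  By induction on $n \in \omega$, the set $L_n$ is finite with decidable membership and equality, and $\dd(L_n)$ consists of its detachable subsets. So $L_n \cap \omega = n$, and $L_\omega$ is the set of hereditarily finite sets. The sets in (iii) are definable over $L_\omega$ in the usual way. If $\alpha \subseteq \omega$ is an ordinal, then $L_\alpha \cap \omega = \bigcup_{n \in \alpha} n^+ = \alpha$, so (iv) follows from (ii).
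\end{proof}

In an ordinal $\alpha \subseteq \omega$, the truth value of $m \in \alpha$ decreases as $m$ grows. We code a real by the positions at which it is allowed to drop.

\begin{proposition}[$\base$]
  \label{prop:first}
  If some $u \subseteq \omega$ is not detachable, then $2^\omega \subseteq L$. Hence $\NC$ implies $\DNS(\omega)$.
\end{proposition}

\begin{proof}
  Let $d(k)$ be the formula $\forall n < k \ (n \in u \lor n \notin u)$. Then $d(0)$ holds and $d(k + 1)$ implies $d(k)$. By induction, $\neg\neg d(k)$ holds for every $k$. By assumption, $\neg \forall k \ d(k)$.

  Fix a real $r$ and put
  \[g(k) = 2^k + \sum_{i < k, \ i \in r} 2^i, \qquad \alpha = \left\{m \in \omega : \forall k \in \omega \ \big(g(k) < m \rightarrow d(k + 1)\big)\right\}.\]
  The set $\alpha$ is an initial segment of $\omega$, so it is an ordinal and belongs to $L$. Since $2^k \leq g(k) < 2^{k + 1}$, the function $g$ is strictly increasing, and we have:
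  \begin{enumerate}[label=(\alph*)]
    \item if $m$ is not in the range of $g$, then $m \in \alpha \rightarrow m + 1 \in \alpha$;
    \item $g(k) \in \alpha \leftrightarrow d(k)$, and $g(k) + 1 \in \alpha \leftrightarrow d(k + 1)$.
  \end{enumerate}

  Let $B(m, n)$ say that $m \geq 2^{n + 1}$ and that the coefficient of $2^n$ in the binary expansion of $m$ is $0$. Then $B(g(k), n)$ holds if and only if $k > n$ and $n \notin r$. By Lemma \ref{lem:basic}, $L$ contains
  \[r' = \left\{n \in \omega : \forall m \in \omega \ \big(B(m, n) \land m \in \alpha \rightarrow m + 1 \in \alpha\big)\right\}.\]

  If $n \in r$, then no $m$ with $B(m, n)$ is in the range of $g$, so $n \in r'$ by (a). Suppose that $n \in r'$ and $n \notin r$. By (b), $d(k) \rightarrow d(k + 1)$ for all $k > n$. Hence $d(n + 1)$ implies $\forall k \ d(k)$, which contradicts $\neg\neg d(n + 1)$. As $r$ is detachable, it follows that $r = r' \in L$.
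\end{proof}

With exponentiation, $\DNS(\omega)$ gives full classical analysis and slightly more. Let $\Z_2^+$ be the classical theory that extends $\Z_2$ by a predicate $S(e, X)$, Tarski's clauses for it, and comprehension for all formulae of the enlarged language. Here $e$ codes a formula of $\Z_2$, written with $\neg, \land, \forall$ and without free number variables. The clauses express that $S(e, X)$ holds when this formula is true with its set variables interpreted by the columns of $X$.

Since $2^\omega$ is a set, in $\base$ the same clauses define a set $S \subseteq \omega \times 2^\omega$ by recursion on formulae. For a formula $\varphi$ of $\Z_2^+$, let $\varphi^N$ result from expressing $\lor$ and $\exists$ through $\neg, \land, \forall$, and letting number variables range over $\omega$ and set variables over $2^\omega$.

\begin{lemma}
  \label{lem:analysis}
  If $\Z_2^+ \vdash \varphi$, then $\base + \DNS(\omega) \vdash \varphi^N$.
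\end{lemma}

\begin{proof}
  Atomic formulae not involving $S$ are decidable, and $\neg\neg S(e, X) \rightarrow S(e, X)$ follows by induction on the formula coded by $e$. So every $\varphi^N$ follows from its double negation, and classical logic is sound for the translation. The arithmetical axioms, the induction axiom and Tarski's clauses clearly hold.

  For comprehension, $u = \{n \in \omega : \psi^N(n)\}$ is a set by $\Delta_0$-separation. By $\DNS(\omega)$ we have $\neg\neg (u \in 2^\omega)$, which gives the translation of $\exists X \ \forall n \ (n \in X \leftrightarrow \psi(n))$.
\end{proof}

\begin{corollary}
  \label{cor:z2}
  $\base + \NC \vdash \Con(\Z_2)$.
\end{corollary}

\begin{proof}
  The theory $\Z_2^+$ proves $\Con(\Z_2)$, by showing inductively that $S$ holds of every theorem of $\Z_2$ under every assignment. A $\Pi^0_1$-sentence is equivalent to its translation, so Proposition \ref{prop:first} and Lemma \ref{lem:analysis} apply.
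\end{proof}

\section{The undefinable levels}
\label{sec:levels}

Call a sequence $\tuple{A_n}_{n \in \omega}$ \emph{independent} if there is a sequence of ordinals $\tuple{\beta_n}_{n \in \omega}$ such that:
\begin{enumerate}[label=(I\arabic*)]
  \item $A_n = L_{\beta_n}$ and $\varnothing \in A_n$ for each $n$;
  \item the sequence $\tuple{A_n}_{n \in \omega}$ belongs to $L$;
  \item each first-order statement about $\tuple{A_n; \in}$, with parameters, either holds or fails;
  \item if $m \neq n$, then $A_n$ is not a subset of $A_m$ definable there without parameters.
\end{enumerate}
Let $\theta$ be the sentence asserting that an independent sequence exists. We write it in $\Sigma_1$ form as usual, by taking as witnesses $\omega$ and the relevant sets of finite sequences, satisfaction relations and initial segments of the constructible hierarchy. The $\Delta_0$ matrix says that these objects obey their recursion equations. Solutions of these equations are unique by induction, so $\theta$ implies (I1)--(I4) for some sequence in $\base$ as well.

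\begin{lemma}[$\Z_2^+$]
  \label{lem:classical}
  There is a well-founded extensional relation $E$ on $\omega$ such that $\tuple{\omega; E} \vDash \theta$.
\end{lemma}

\begin{proof}
  We argue classically in the set-theoretic reading of second-order arithmetic. There, sets are coded by well-founded trees, every set is countable, and the basic theory of $L$ is available \cite[VII.3--VII.4]{simpson09}. It suffices to prove $\theta$, since we can then enumerate a transitive set containing its witnesses.

  Let $M$ be the union of the levels of $L$ that have a constructible enumeration. Either $M = L$ or $M = L_{\omega_1^L}$. In both cases, the constructible hierarchy and the canonical well-ordering $<_L$ are definable in $M$, and every non-empty element of $M$ has an enumeration in $M$. The predicate $S$ provides a satisfaction relation for $\tuple{M; \in}$.

  For $a \in M$, let $H(a)$ be the class of elements definable in $M$ from $a$. Since $M$ has a definable well-ordering, $H(a) \prec M$. The elements of $H(a)$ are indexed by formulae, and each has a $<_L$-least code as a real. So $H(a)$ is a set, by comprehension for formulae involving $S$. It is transitive, because it contains every natural number and the least enumeration of each of its non-empty elements. Each of its elements lies in a level that belongs to $H(a)$, so $H(a)$ is itself a level.

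  Moreover, $H(a) \in M$. This is clear if $M = L$. Otherwise $M \in L$, and the enumeration of $H(a)$ by formulae is constructible.

  By recursion on $<_L$-least codes, put $A_0 = H(\varnothing)$ and $A_{n + 1} = H(A_n)$. Then (I1) and (I3) hold. The union $A$ of these levels is a level, and $A \prec M$, so the same sequence results from running the recursion in $A$ instead of $M$. This is a $\Sigma$-recursion in the parameter $A$. It can be carried out in any admissible level containing $A$, which proves (I2).

  For (I4), if $m < n$ then $A_m \in A_n$, so $A_n \not\subseteq A_m$. If $m > n$ then $A_n \in A_m$. Were $A_n$ a definable subset of $A_m$ without parameters, it would be a definable element of $A_m$, and hence of $M$. Then $A_n \in A_0 \subseteq A_n$, which is impossible.
\end{proof}

To bring this into the constructive universe we need to collapse $E$. For $E \subseteq \omega \times \omega$, an \emph{$E$-collapse} is a function $\pi$ whose domain is a subset of $\omega$ closed under $E$-predecessors, and which satisfies $\pi(n) = \{\pi(m) : m \mathrel{E} n\}$. By set induction on $\pi(n)$, any two $E$-collapses agree where both are defined. Let $W_E$ be the class of those $n$ that lie in the domain of some $E$-collapse. Consider the axiom
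\[\WF: \qquad \text{$W_E$ is a set for every $E \subseteq \omega \times \omega$.}\]

By replacement, every subset of $W_E$ is contained in the domain of a single $E$-collapse. So $W_E$ is progressive: it contains $n$ whenever it contains all $E$-predecessors of $n$. By set induction it is the least progressive class. Hence $\WF$ holds in $\CZF + \REA$, where an inductive definition given by a set of rules generates a set \cite{aczel86}. It also holds in $\CZF + \Sep$ and in $\IZFR$, by separation.

\begin{proposition}[$\base + \WF + \DNS(\omega)$]
  \label{prop:independent}
  It is not the case that there is no independent sequence.
\end{proposition}

\begin{proof}
  Let $\psi(E)$ be the arithmetical formula saying that $E$ is extensional and $\tuple{\omega; E} \vDash \theta$. The goal is a negated statement. By Lemmas \ref{lem:analysis} and \ref{lem:classical}, we may therefore fix a detachable relation $E$ such that $\psi^N(E)$ holds and every real without an $E$-minimal element is empty.

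  By $\DNS(\omega)$, we may assume that $W_E$ is detachable. We may assume the same for the finitely many relations on $\omega$ defined by subformulae of $\psi(E)$. Each of these subformulae is then equivalent to its translation, so $\psi(E)$ holds.

  Since $W_E$ is progressive, the real $\omega \setminus W_E$ has no $E$-minimal element. Hence $W_E = \omega$, and there is an $E$-collapse $\pi$ defined on all of $\omega$. Its range $M$ is transitive. By the extensionality of $E$ and set induction on $\pi(m)$, we have $\pi(m) = \pi(n) \rightarrow m = n$. So $\pi$ is an isomorphism from $\tuple{\omega; E}$ to $\tuple{M; \in}$. Thus the $\Sigma_1$-sentence $\theta$ holds in $M$, and therefore it is true.
\end{proof}

\section{The second coding mechanism}
\label{sec:second}

A \emph{truth value} is a set $q \subseteq 1$, and it is \emph{dense} if $\neg\neg (0 \in q)$. For any set $x$, write
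\[x|q = \{y \in x : 0 \in q\}.\]
If $\beta$ is an ordinal, then so is $\beta|q$, and directly from the definition of the hierarchy,
\[L_{\beta|q} = L_\beta|q.\]
Taking $\beta = 1$ gives $L_q = q$. The point of the next proof is that a definition over $L_\beta|q$ cannot use a parameter unless $0 \in q$.

\begin{proposition}[$\base$]
  \label{prop:second}
  Suppose that there is an independent sequence, and that some $u \subseteq a$ is not detachable in $a$. Then $2^\omega \subseteq L$.
\end{proposition}

\begin{proof}
  Fix $\tuple{A_n}_{n \in \omega}$ and $\tuple{\beta_n}_{n \in \omega}$ satisfying (I1)--(I4). For $x \in a$, the truth value $q_x = \{0 : x \in u \lor x \notin u\}$ is dense. If $\delta = \bigcup_{x \in a} q_x^+$, then each $q_x = L_{q_x}$ belongs to $L_\delta$. So the set
  \[Q = \{q \in L_\delta : q \subseteq 1 \land \neg\neg (0 \in q)\}\]
  belongs to $L$ and contains every $q_x$. By the assumption on $u$,
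  \begin{equation}
    \label{eq:failure}
    \neg \forall q \in Q \ (0 \in q).
  \end{equation}

  Given a real $r$, put $\gamma = \bigcup \{(\beta_m|p)^+ : m \in r, \ p \in Q\}$. Then
  \[L_\gamma = \bigcup \left\{\dd(A_m|p) : m \in r, \ p \in Q\right\}.\]
  The set
  \[r' = \left\{n \in \omega : \forall q \in Q \ A_n|q \in L_\gamma\right\}\]
  is $\Delta_0$-definable from $\omega$, $Q$, $L_\gamma$ and $\tuple{A_n}_{n \in \omega}$, so it belongs to $L$. Clearly $r \subseteq r'$. Since $r$ is detachable, it remains to refute the assumption that $n \in r'$ and $n \notin r$.

  Under this assumption, take any $q \in Q$. There are $m \in r$ and $p \in Q$, a formula $\varphi$ and parameters $b_1, \ldots, b_k \in A_m|p$ such that
  \[A_n|q = \left\{x \in A_m|p : \tuple{A_m|p; \in} \vDash \varphi(x, b_1, \ldots, b_k)\right\}.\]
  Note that $m \neq n$.

  Suppose first that $k = 0$. If $0 \in q$, then $A_n|q = A_n$ is inhabited, so $0 \in p$. Then $A_n$ is a subset of $A_m$ definable without parameters, contrary to (I4). Hence $0 \notin q$, which contradicts the density of $q$.

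  So $k > 0$. As $b_1 \in A_m|p$, we have $0 \in p$ and $A_m|p = A_m$. Since $\varnothing$ belongs to both $A_m$ and $A_n$,
  \[0 \in q \quad \leftrightarrow \quad \varnothing \in A_n|q \quad \leftrightarrow \quad \tuple{A_m; \in} \vDash \varphi(\varnothing, b_1, \ldots, b_k).\]
  By (I3) the right-hand side either holds or fails. Since $q$ is dense, it holds. We have shown that $0 \in q$ for every $q \in Q$, contradicting \eqref{eq:failure}.
\end{proof}

\begin{theorem}[$\base + \WF$]
  \label{thm:dns}
  $\NC$ implies $\DNS$.
\end{theorem}

\begin{proof}
  Assume $\NC$, and suppose that $u \subseteq a$ is not detachable in $a$. We seek a contradiction. By Proposition \ref{prop:first}, $\DNS(\omega)$ holds. By Proposition \ref{prop:independent}, we may assume that there is an independent sequence. Then Proposition \ref{prop:second} gives $2^\omega \subseteq L$, contrary to $\NC$.
\end{proof}

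\section{The interpretation of excluded middle}
\label{sec:interpretation}

We now work in $\CZF + \DNS$. For any formula $\varphi$, define
\[\Box \varphi \quad :\equiv \quad \exists p \subseteq 1 \ \big(\neg\neg (0 \in p) \land (0 \in p \rightarrow \varphi)\big).\]
This is the form of double negation that underlies Gambino's Heyting-valued interpretation for set theories without full separation \cite{gambino06}. In the presence of $\DNS$ it commutes with bounded universal quantifiers. As a result we can keep the universe of sets unchanged, and subset collection is preserved.

\begin{lemma}[$\CZF + \DNS$]
  \label{lem:box}
  For all formulae $\varphi$ and $\psi$:
  \begin{enumerate}[label=(\roman*)]
    \item $\varphi \rightarrow \Box \varphi$, $\ \Box \varphi \rightarrow \neg\neg \varphi$, and $\Box(\varphi \rightarrow \psi) \rightarrow (\Box \varphi \rightarrow \Box \psi)$;
    \item $\forall x \in a \ \Box \varphi \leftrightarrow \Box \forall x \in a \ \varphi$;
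    \item $\Box\Box \varphi \rightarrow \Box \varphi$;
    \item if $\varphi$ is $\Delta_0$, then $\Box \varphi \leftrightarrow \neg\neg \varphi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (i) holds because $1$ is dense and the intersection of two dense truth values is dense. For (iv), take $p = \{0 : \varphi\}$.

  The backward direction of (ii) follows from (i). For the forward direction, strong collection gives a set $P$ of dense truth values with $\forall x \in a \ \exists p \in P \ (0 \in p \rightarrow \varphi)$. Let $q = \{0 : \forall p \in P \ (0 \in p)\}$. If $\{p \in P : 0 \in p\}$ is detachable in $P$, then $0 \in q$ by density. So $q$ is dense by $\DNS(P)$, and it witnesses $\Box \forall x \in a \ \varphi$.

  For (iii), let $p$ be dense with $0 \in p \rightarrow \Box \varphi$. Applying (ii) with $a = p$ gives $\Box(0 \in p \rightarrow \varphi)$. Since $\Box(0 \in p)$, we obtain $\Box \varphi$ from (i).
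\end{proof}

Let $\varphi^\Box$ result from $\varphi$ by prefixing $\Box$ to every atomic, disjunctive and existential subformula. By (i) and (iii), the usual argument for negative translations applies. It shows that $\Box \varphi^\Box \rightarrow \varphi^\Box$ for every $\varphi$, and that the translation preserves derivability in intuitionistic logic with equality. Also, $\bot^\Box$ is equivalent to $\bot$.

\begin{proposition}
  \label{prop:interpretation}
  Let $T$ be $\CZF$, $\CZF + \REA$ or $\CZF + \Sep$. If $T + \REM \vdash \varphi$, then $T + \DNS \vdash \varphi^\Box$. In particular, if $T + \DNS$ is consistent, then so is $T + \REM$.
\end{proposition}

\begin{proof}
  From $\Box \varphi^\Box \rightarrow \varphi^\Box$ we obtain
  \[(\forall x \in a \ \varphi)^\Box \leftrightarrow \forall x \in a \ \varphi^\Box, \qquad (\exists x \in a \ \varphi)^\Box \leftrightarrow \Box \exists x \in a \ \varphi^\Box.\]
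  It follows by induction that $\varphi^\Box \leftrightarrow \neg\neg \varphi$ for every $\Delta_0$-formula $\varphi$. The universal case uses Lemma \ref{lem:box}(ii). The case of implication uses the intuitionistic equivalence of $\neg\neg \varphi \rightarrow \neg\neg \psi$ with $\neg\neg (\varphi \rightarrow \psi)$. In particular, the translation of $\REM$ holds.

  It also follows that every sentence $\forall \vec{x} \ \exists y \ \forall \vec{z} \ \psi$, with $\psi$ a $\Delta_0$-formula, implies its own translation. Extensionality, pairing, union, strong infinity, each instance of $\Delta_0$-separation, fullness and $\REA$ can all be written in this form. Fullness implies subset collection in the presence of the other axioms \cite{aczel-rathjen10}.

  The translation of set induction for $\varphi$ is equivalent to set induction for $\varphi^\Box$. For strong collection, the translated premise is $\forall x \in a \ \Box \exists y \ \varphi^\Box$. By Lemma \ref{lem:box}(ii), this gives $\Box \forall x \in a \ \exists y \ \varphi^\Box$. Strong collection for $\varphi^\Box$ then yields
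  \[\Box \exists b \ \big(\forall x \in a \ \exists y \in b \ \varphi^\Box \land \forall y \in b \ \exists x \in a \ \varphi^\Box\big),\]
  which implies the translated conclusion. Finally, if $T$ includes $\Sep$, then $\{x \in a : \varphi^\Box\}$ witnesses the translation of separation for $\varphi$.
\end{proof}

\section{The consistency strengths}
\label{sec:strength}

We use the following results of Rathjen. Like the relative consistency statements proved above, they are established by effective reductions and are provable in Peano arithmetic.
\begin{enumerate}[label=(R\arabic*)]
  \item $\KPP$ is equiconsistent with $\CZF + \mathrm{Powerset}$ \cite[Theorem 15.1]{rathjen12} and with $\CZF + \mathrm{AC}$ \cite[section 5]{rathjen20}.
  \item $\KPP$ is consistent if $\Z^*$ is \cite{rathjen14}. Here $\Z^*$ is Zermelo set theory together with the axioms stating, for each notation $\tau$ below the Bachmann--Howard ordinal, that the cumulative hierarchy up to $\tau$ exists.
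\end{enumerate}
Over $\CZF$, the axiom of choice implies $\REM$, and $\REM$ implies $\mathrm{Powerset}$ \cite{aczel-rathjen10}. So (R1) gives $\CZF + \REM \eqc \KPP$.

The upper bound needs no forcing. It rests on the phenomenon, found by Mathias \cite{mathias01}, that $V = L$ strengthens power admissible set theory.

\begin{proposition}
  \label{prop:upper}
  If $\CZF + \REM$ is consistent, then so is $\CZF + \REM + \NC$.
\end{proposition}

\begin{proof}
  We first prove $\Con(\CZF + \REM)$ in $\CZF + \REM + 2^\omega \subseteq L$. This theory has powersets and bounded excluded middle, so classical reasoning about the subsets of a given set is available.

  By strong collection, $2^\omega \subseteq L_\alpha$ for some ordinal $\alpha$. The elements of $L_\alpha$ are named by finite terms built from formulae and elements of $\alpha$. So $\alpha$ is uncountable, by Cantor's theorem. The structure $\tuple{\omega, \mathcal{P}(\omega)}$ satisfies $\Z_2$, so the notation system for the Bachmann--Howard ordinal is a well-ordering. Being countable, it is isomorphic to some $\rho \in \alpha$. The set $V_{\rho + \omega}$ exists by recursion and is a classical model of $\Z^*$. Thus $\Con(\Z^*)$ holds, and $\Con(\CZF + \REM)$ follows by (R2) and (R1).

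  Now suppose that $\CZF + \REM + \NC$ is inconsistent. Then $\CZF + \REM$ proves $\neg\neg (2^\omega \subseteq L)$. It therefore proves the double negation of its own consistency statement, and hence that statement itself. By G\"odel's second incompleteness theorem, it is inconsistent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  (i) The first assertion is Corollary \ref{cor:z2}. The second follows from (R1) and Proposition \ref{prop:upper}.

  (ii) Both theories are contained in $\ZF$ with a non-constructible real, which is consistent relative to $\ZF$ by Cohen's theorem. Conversely, both prove $\WF$ and hence $\DNS$, by Theorem \ref{thm:dns}.

  If $\CZF + \Sep + \NC$ is consistent, then so is $\CZF + \Sep + \REM$, by Proposition \ref{prop:interpretation}. The latter theory proves full excluded middle, so it is $\ZF$.

  In $\IZFR$, let $\chi$ be the sentence $\forall p \subseteq 1 \ (0 \in p \lor 0 \notin p)$. By separation, $\IZFR + \chi$ is $\ZF$. So if $\ZF$ is inconsistent, then $\IZFR \vdash \neg \chi$. But $\DNS(\mathcal{P}(1))$ gives $\neg\neg \chi$, so $\IZFR + \NC$ is then inconsistent as well.

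  (iii) $\CZF + \REA$ proves $\WF$. Apply Theorem \ref{thm:dns}, Proposition \ref{prop:interpretation} and (R1).

  (iv) With $\REM$, the ordinals satisfy trichotomy, and the classical proof of $\alpha = L_\alpha \cap \Ord$ goes through. Hence $\CZF + \REM + \NC$ proves $\Ord \subseteq L$ and $V \neq L$. The upper bound now follows from Proposition \ref{prop:upper}.

  For the lower bound, assume $\Ord \subseteq L$ and $V \neq L$. We derive $\DNS$ by the argument that Wang \cite{wang25} gives for $\mathrm{IZF}$. Suppose that $u \subseteq a$ is not detachable in $a$, and consider the ordinal
  \[\alpha = 2 \cup \big\{\{0 : x \in u\} : x \in a\big\}.\]
  We have $\alpha \neq 2$ by the assumption on $u$. Also $\alpha \notin 2$ because $2 \subseteq \alpha$, and $2 \notin \alpha$ because every element of $\alpha$ is a subset of $1$. So $\alpha$ and $2$ are incomparable, and Theorem \ref{thm:wang} gives $V = L$, a contradiction. Thus $\DNS$ holds, and we conclude by Proposition \ref{prop:interpretation} and (R1).
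\end{proof}

The jump is larger still in the presence of large set axioms. An inaccessible set is in particular a set model of $\CZF$, and the existence of such sets can be interpreted in Martin-L\"of type theory \cite{rathjen-griffor-palmgren98}. Adding a non-constructible real takes this theory beyond $\ZF$.

\begin{corollary}[$\CZF + \REA + \NC$]
  If there is a set $M$ with $\tuple{M; \in} \vDash \CZF$, then $\ZF$ is consistent.
\end{corollary}

\begin{proof}
  The conclusion is a negated statement. By Theorem \ref{thm:dns}, we may assume that the satisfaction relation of $M$ is detachable in the set of all formulae with parameters from $M$. Then $M$ satisfies $\CZF$ with full excluded middle, which is $\ZF$.
\end{proof}

\end{document}
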